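\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=purple]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\OGr}{\mathsf{OGr}}
\newcommand{\IGr}{\mathsf{IGr}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SP}{\mathsf{Sp}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\irr}[1]{V^{\langle #1\rangle}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Isotropic Grassmannians are rarely Hochschild global]{A Short Proof that Nonspecial Isotropic Grassmannians are not Hochschild Global}
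\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of A.~Fonarev's theorem that nonspecial isotropic
    Grassmannians are not Hochschild global, in the same cohomological degrees
    and with the same vanishing ranges. One argument covers types $B$, $C$, and $D$.
    The higher cohomology classes come from a single weight in the last term
    of a Koszul resolution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hochschild cohomology}
We work over an algebraically closed field of characteristic $0$.
For a smooth projective variety $X$ with tangent bundle $\CT$, the
Hochschild--Kostant--Rosenberg decomposition reads
\[
    \HH^l(X) = \bigoplus_{i+r=l} H^i(X, \Lambda^r\CT),
\]
and the reader may take it as the definition of the left-hand side.
The following term is due to Belmans and Smirnov~\cite{BS}.

\begin{definition}
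    The variety $X$ is \emph{Hochschild global} if $H^i(X,\Lambda^r\CT)=0$
    whenever $i>0$.
\end{definition}

\subsection{Isotropic Grassmannians}
Let $V$ be a symplectic or orthogonal vector space, and put
$n=\lfloor \frac{\dim V}{2}\rfloor$. The variety of isotropic $k$-dimensional
subspaces of $V$ is written $\IGr(k,V)$ in the symplectic case (type $C$)
and $\OGr(k,V)$ in the orthogonal case (types $B$ and $D$).
As in~\cite{F}, the \emph{nonspecial} isotropic Grassmannians are
\begin{itemize}
    \item $\IGr(k,V)$ with $3\leq k\leq n-1$;
    \item $\OGr(k,V)$ with $3\leq k\leq n-2$.
\end{itemize}
This list leaves out the (co)minuscule and (co)adjoint varieties and the
family $\OGr(n-1,2n+1)$, $n\geq 4$, about which we prove nothing.

\subsection{Hochschild cohomology of isotropic Grassmannians}
Belmans and Smirnov showed that (co)minuscule and (co)adjoint Grassmannians
are Hochschild global \cite[Theorem~A]{BS} and conjectured that no other
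generalised Grassmannian is \cite[Conjecture~F]{BS}. They settled the case of
$\IGr(3,V)$ by computing $H^1(\Lambda^2\CT)$ \cite[Proposition~D]{BS}.

Fonarev~\cite{F} proved the conjecture for all nonspecial isotropic Grassmannians.
He filters $\Lambda^r\CT$ and decomposes the graded pieces by means of the
Cauchy formula, two plethysms, the Littlewood--Richardson rule, and a branching
lemma. He then shows that a certain representation survives in the spectral
sequence of the filtration. This step takes one argument for symplectic
Grassmannians and another, a comparison of multiplicities, for orthogonal ones.

\subsection{Main results}
We reprove the two main theorems of~\cite{F}, together with the information on
representations obtained in \cite[Sections~3.3 and~4.3]{F}.
Below, $\irr{\mu}$ is the irreducible representation of highest weight $\mu$.
Exponents in a weight indicate repeated entries, and trailing zeros are omitted.

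\begin{theo}\label{thm:c}
    Let $X=\IGr(k,V)$ with $3\leq k\leq n-1$.
    \begin{enumerate}[label=(\alph*)]
        \item If $0\leq l\leq k-1$, then $\HH^l(X)=H^0(X,\Lambda^l\CT)$.
        \item If $j=\lfloor\frac k2\rfloor+1$, then
        $H^{k-j}(X,\Lambda^j\CT)\simeq\irr{2j-k,\,1^k}\neq 0$.
        In particular, $X$ is not Hochschild global.
    \end{enumerate}
\end{theo}

\begin{theo}\label{thm:bd}
    Let $X=\OGr(k,V)$ with $3\leq k\leq n-2$.
    \begin{enumerate}[label=(\alph*)]
        \item If $0\leq l\leq k-2$, then $\HH^l(X)=H^0(X,\Lambda^l\CT)$.
        \item The group $H^{k-2}(X,\Lambda^{k+2}\CT)$ contains $\irr{2^{k+2}}$
        exactly once. In particular, it is nonzero, and $X$ is not Hochschild global.
    \end{enumerate}
\end{theo}

In both theorems, part (a) is Proposition~\ref{pr:vanishing} and the nonvanishing in
part (b) is Proposition~\ref{pr:main}. Proposition~\ref{pr:whole}
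identifies the whole group in Theorem~\ref{thm:c}(b).

The new ingredient is the proof of nonvanishing. Write $X=\sfG/\sfP$ and let
$\fp\subset\fg$ be the Lie algebras. We resolve $\Lambda^j(\fg/\fp)$ by the modules
$S^a\fp\otimes\Lambda^{j-a}\fg$ and grade weights so that $\fp$ has exactly one
root $\theta$ of maximal degree. In top degree only the weight $a\theta$ of
$S^a\fp$ can contribute to cohomology, and we take $j$ to be the first $a>0$ for
which it does. There is then nothing for it to cancel against.
The argument needs the Borel--Bott--Weil theorem, but no decomposition of
Schur functors and no spectral sequence.

Our proof of vanishing follows Fonarev's plan: Lemma~\ref{lm:jump} is his
observation \cite[Section~2.5]{F}, and the bounds of Lemma~\ref{lm:height} are also
his. We obtain these bounds from a sign argument, in place of plethysm and the
Littlewood--Richardson rule. The Koszul resolution is standard, and for $j=1$
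it is a classical tool in the study of $H^\bullet(\sfG/\sfP,\CT)$, see~\cite{B,D}.
Passing to top degree is a variant of the familiar truncation to a Levi subgroup.

\subsection{Bott vanishing}
Bott vanishing is the property that $H^i(X,\Omega^r_X\otimes\mathcal L)=0$ for all
$i>0$, all $r$, and all ample line bundles $\mathcal L$. Since
$\Lambda^j\CT\simeq\Omega_X^{\dim X-j}\otimes\omega_X^{-1}$ and $\omega_X^{-1}$ is
ample, we recover the corollary drawn in~\cite{F}. The (co)adjoint
varieties are treated in~\cite{Be}.

\begin{cor}
    No nonspecial isotropic Grassmannian satisfies Bott vanishing.
\end{cor}

\subsection{Organization of the paper}
Section~\ref{s:tools} fixes notation and states the standard facts we use.
Section~\ref{s:proofs} contains the proofs, for all three types at once.

\section{Computational tools}\label{s:tools}

\subsection{Weights}
From now on $X$ is nonspecial, and $\sfG$ is $\SP(V)$ or $\SO(V)$. Weights of $\sfG$ are
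vectors $\nu=(\nu_1,\ldots,\nu_n)\in\ZZ^n$, with the standard basis $\varepsilon_s$,
scalar product, and choice of positive roots. The roots are
$\pm\varepsilon_s\pm\varepsilon_t$ for $s\neq t$, together with $\pm\varepsilon_s$ in
type $B$ and $\pm2\varepsilon_s$ in type $C$. In every type the half-sum $\rho$ of the
positive roots satisfies
\[
    \rho_s-\rho_{s+1}=1\quad\text{for }1\leq s<n,\qquad \rho_n\geq 0.
\]

Let $U\subset V$ be spanned by the vectors of weights
$-\varepsilon_1,\ldots,-\varepsilon_k$, and let $\sfP$ be its stabilizer, so that
$X=\sfG/\sfP$. The roots of $\fp$ are the roots $\beta$ with
$\beta_1+\cdots+\beta_k\leq 0$. Put $A=U^*$ and $E=U^\perp/U$. The Levi subgroup $\sfL$
of $\sfP$ is $\GL(A)\times\SP(E)$ or $\GL(A)\times\SO(E)$. Its simple roots are those
of $\sfG$ other than $\varepsilon_k-\varepsilon_{k+1}$.

\subsection{Borel--Bott--Weil}
For a $\sfP$-module $M$, we write $H^i(M)$ for the cohomology of the associated
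equivariant bundle on $X$. Thus $H^i(X,\Lambda^r\CT)=H^i(\Lambda^r(\fg/\fp))$.
A $\sfG$-module $N$ gives a trivial bundle, so
\begin{equation}\label{eq:tensor}
    H^i(M\otimes N)\simeq H^i(M)\otimes N.
\end{equation}

The irreducible $\sfP$-modules are the irreducible $\sfL$-modules. We denote by $M^\nu$
the one with highest weight $\nu$. By the long exact sequences, every irreducible summand of
$H^i(M)$ occurs in $H^i(M^\nu)$ for some composition factor $M^\nu$ of $M$.
A vector is \emph{singular} if it is orthogonal to a root, as happens
when two of its entries agree.

\begin{theorem}[{\cite{B}; see also \cite[Section~4.3]{W}}]\label{thm:bbw}
    If $\nu+\rho$ is singular, then $H^\bullet(M^\nu)=0$. Otherwise, let $w$ be the
    element of the Weyl group for which $w(\nu+\rho)$ is dominant, and let $i$ be the number of
    positive roots $\beta$ with $(\nu+\rho,\beta)<0$. Then
    $H^i(M^\nu)\simeq\irr{w(\nu+\rho)-\rho}$, and all other cohomology groups vanish.
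\end{theorem}

\subsection{Koszul resolution}
For every $j\geq 1$ there is an exact sequence of $\sfP$-modules
\begin{equation}\label{eq:koszul}
    0\to S^j\fp\to S^{j-1}\fp\otimes\fg\to\cdots\to\fp\otimes\Lambda^{j-1}\fg
    \to\Lambda^j\fg\to\Lambda^j(\fg/\fp)\to 0.
\end{equation}
Indeed, choose a linear complement to $\fp$ in $\fg$. The sum over $j$ of the complexes
$S^\bullet\fp\otimes\Lambda^{j-\bullet}\fg$ becomes the polynomial de Rham complex
$S^\bullet\fp\otimes\Lambda^\bullet\fp$ tensored with $\Lambda^\bullet(\fg/\fp)$,
and the Poincar\'e lemma applies.

\subsection{Tensor powers}\label{ssec:weyl}
We need one consequence of Weyl's construction \cite[Section~6.1]{FH}.
The highest weights of the $\GL(A)$-module $A^{\otimes d}$ are partitions $\alpha$ of $d$,
and the $\alpha$-isotypic component is the sum of the images of the Young symmetrizers
of shape $\alpha$. Hence, if $\alpha$ has $h$ nonzero parts, this component is spanned by
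tensors each of which is alternating in some set of $h$ positions.

\section{Symplectic and orthogonal Grassmannians}\label{s:proofs}

\subsection{Setup}
We attach the following data to $X$.
\[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|ccccc}
        \text{type} & m & \theta & j & \ell & \lambda\\
        \hline
        C & k+1 & 2\varepsilon_{k+1} & \lfloor\frac k2\rfloor+1 & k & (2j-k,\,1^k)\\
        B,\ D & k+2 & \varepsilon_{k+1}+\varepsilon_{k+2} & k+2 & 2k & (2^{k+2})
    \end{array}
\]
The upper bound on $k$ says that $m\leq n$, and the bound $k\geq 3$ says that $\ell>j$.

Let $\xi=\varepsilon_1+\cdots+\varepsilon_m$, and define the \emph{degree} of a weight by
\[
    \deg\nu=(\nu,\xi)=\nu_1+\cdots+\nu_m.
\]
For example, $\deg\lambda=2j$. From the lists of roots of $\fg$ and $\fp$ we see that
\begin{equation}\label{eq:theta}
    \text{all roots have degree at most $2$, and $\theta$ is the only root of $\fp$ of degree $2$.}
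\end{equation}
Since $\xi$ is dominant, the highest weight of an irreducible $\sfG$- or $\sfL$-module
has the largest degree among its weights. For a $\sfG$-module $N$, let $[N]_d$ be the sum of
its submodules $\irr{\mu}$ with $\deg\mu=d$. The functor $N\mapsto[N]_d$ is exact.

\subsection{Vanishing}
Part (a) of both theorems is the following statement.

\begin{proposition}\label{pr:vanishing}
    Suppose that $H^i(X,\Lambda^r\CT)\neq 0$ and $i>0$. Then $i+r\geq k$ in type $C$,
    and $i+r\geq k-1$ in types $B$ and $D$.
\end{proposition}

\begin{lemma}\label{lm:height}
    If $M^\nu$ is a composition factor of $\Lambda^r(\fg/\fp)$, then
    $\alpha=(\nu_1,\ldots,\nu_k)$ is a partition. The number $h$ of its nonzero parts is at
    most $r$ in type $C$, and at most $r+1$ in types $B$ and $D$.
\end{lemma}
\begin{proof}
    As an $\sfL$-module, $\fg/\fp=(A\otimes E)\oplus Q$, where $Q=S^2A$ in type $C$ and
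    $Q=\Lambda^2A$ otherwise. So for some $p+q=r$ the module $M^\nu$ is a summand of the
    target of the natural surjection
    \[
        \pi\colon E^{\otimes p}\otimes A^{\otimes p}\otimes(A\otimes A)^{\otimes q}
        \to\Lambda^p(A\otimes E)\otimes\Lambda^qQ.
    \]
    The copies of $A$ occupy $p$ single positions and $q$ pairs of positions.
    By Section~\ref{ssec:weyl}, $\alpha$ is a partition, and $\pi(e\otimes t)\neq 0$ for some
    $e\in E^{\otimes p}$ and some tensor $t$ alternating in a set $I$ of $h$ positions.

    In type $C$, swapping the two members of a pair does not affect $\pi$. It would
    negate $t$ if the pair lay in $I$. So $I$ contains no pair, and $h\leq p+q$.
    In types $B$ and $D$, exchanging two pairs negates $\pi$. Being an even permutation, it
    would fix $t$ if both pairs lay in $I$. So $I$ contains at most one pair, and $h\leq p+q+1$.
\end{proof}

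\begin{lemma}\label{lm:jump}
    Suppose that $\nu_s=0$ for $h<s\leq k$. If $H^i(M^\nu)\neq 0$ and $i>0$, then $i\geq k-h$.
\end{lemma}
\begin{proof}
    We may assume $h<k$. The weight $\nu$ is dominant for $\sfL$ but not for $\sfG$,
    so $\nu_{k+1}>\nu_k=0$. Put $\gamma=\nu+\rho$. Then $\gamma_{k+1}-\gamma_k$ is a
    nonnegative integer, while $\gamma_k,\gamma_{k-1},\ldots,\gamma_{h+1}$ increase in steps
    of $1$. As $\gamma$ is nonsingular, $\gamma_{k+1}$ differs from these $k-h$ entries, hence
    exceeds them all. Now apply Theorem~\ref{thm:bbw}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:vanishing}]
    Some composition factor $M^\nu$ of $\Lambda^r(\fg/\fp)$ has $H^i(M^\nu)\neq 0$.
    Apply the two lemmas to it.
\end{proof}

\subsection{Cohomology groups \texorpdfstring{$\HH^k(\IGr(k,V))$ and $\HH^{2k}(\OGr(k,V))$}{in degrees k and 2k}}
We now prove that $X$ is not Hochschild global. Recall that $\ell-j>0$.

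\begin{proposition}\label{pr:main}
    One has $[H^{\ell-j}(X,\Lambda^j\CT)]_{2j}\simeq\irr{\lambda}$.
\end{proposition}

The first lemma reduces the top degree part of $H^\bullet(S^a\fp)$ to one
weight, and the second computes the contribution of that weight.

\begin{lemma}\label{lm:top}
    For $a\geq 1$, all weights of $H^i(S^a\fp)$ have degree at most $2a$, and
    \[
        [H^i(S^a\fp)]_{2a}\simeq[H^i(M^{a\theta})]_{2a}.
    \]
\end{lemma}
\begin{proof}
    By~\eqref{eq:theta}, the weight $a\theta$ has multiplicity one in $S^a\fp$, and all
    other weights have degree less than $2a$. So $M^{a\theta}$ occurs exactly once among
    the composition factors of $S^a\fp$.

    Let $M^\nu$ be any composition factor with nonzero cohomology $\irr{\mu}$, so that
    $\mu=w\nu+w\rho-\rho$ for some $w$. Then
    \[
        \deg\mu=\deg w\nu-(\rho,\,\xi-w^{-1}\xi).
    \]
    Here $w\nu$ is a sum of at most $a$ roots, so $\deg w\nu\leq 2a$. Since $\xi$ is dominant,
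    $\xi-w^{-1}\xi$ is a nonnegative combination of simple roots, and $\rho$ pairs positively
    with each of them. Hence $\deg\mu\leq 2a$. If equality holds, then $w^{-1}\xi=\xi$ and
    $\deg\nu=\deg w\nu=2a$, which forces $\nu=a\theta$.

    Thus $[H^\bullet(M^\nu)]_{2a}=0$ for every composition factor but $M^{a\theta}$,
    and the long exact sequences give the isomorphism.
\end{proof}

\begin{lemma}\label{lm:theta}
    One has $H^\bullet(M^{a\theta})=0$ for $0<a<j$, and $H^\ell(M^{j\theta})\simeq\irr{\lambda}$.
\end{lemma}
\begin{proof}
    Put $\gamma=a\theta+\rho$, and use Theorem~\ref{thm:bbw}.

    In type $C$, only one entry of $\rho$ changes: $\gamma_{k+1}=\rho_{k+1}+2a$. If $0<a<j$,
    then $2a\leq k$ and $\gamma_{k+1}=\gamma_{k+1-2a}$. If $a=j$, then
    $\gamma_{k+1}=\rho_1+2j-k>\rho_1$. Moving this entry to the front, past $k$ others,
    gives $\lambda+\rho$.

    In types $B$ and $D$, two entries change: $\gamma_{k+1}=\rho_{k+1}+a$ and
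    $\gamma_{k+2}=\rho_{k+2}+a$. If $0<a\leq k$, then $\gamma_{k+1}=\gamma_{k+1-a}$.
    If $a=k+1$, then $\gamma_{k+2}=\gamma_1$. If $a=k+2$, the two entries are
    $\rho_1+2$ and $\rho_1+1$. Moving them to the front, each past $k$ others,
    gives $\lambda+\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:main}]
    Let $K_a=S^a\fp\otimes\Lambda^{j-a}\fg$ be the terms of resolution~\eqref{eq:koszul}.
    By~\eqref{eq:tensor},
    \[
        H^i(K_a)\simeq H^i(S^a\fp)\otimes\Lambda^{j-a}\fg.
    \]
    For $a=0$ and $i>0$ this is zero, because $H^i(X,\CO)=0$. For $0<a<j$,
    Lemmas~\ref{lm:top} and~\ref{lm:theta} show that the weights of $H^i(S^a\fp)$ have degree
    less than $2a$, so those of $H^i(K_a)$ have degree less than $2a+2(j-a)=2j$. Therefore
    \[
        [H^i(K_a)]_{2j}=0\qquad\text{for all $i>0$ and $0\leq a<j$}.
    \]
    Split~\eqref{eq:koszul} into $j$ short exact sequences with middle terms
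    $K_0,\ldots,K_{j-1}$. After applying $[-]_{2j}$, their connecting maps are isomorphisms
    in all positive cohomological degrees. Since $\ell-j>0$, we get
    \[
        [H^{\ell-j}(X,\Lambda^j\CT)]_{2j}\simeq[H^\ell(S^j\fp)]_{2j}
        \simeq[H^\ell(M^{j\theta})]_{2j}\simeq\irr{\lambda}.\qedhere
    \]
\end{proof}

Theorem~\ref{thm:bd} and the nonvanishing in Theorem~\ref{thm:c} are now proved.
It remains to see that in type $C$ the group has no further summands.

\begin{proposition}\label{pr:whole}
    In type $C$ one has $H^{k-j}(X,\Lambda^j\CT)\simeq\irr{\lambda}$.
\end{proposition}
\begin{proof}
    Let $M^\nu$ be a composition factor of $\Lambda^j(\fg/\fp)$ with
    $H^{k-j}(M^\nu)\simeq\irr{\mu}$. By Proposition~\ref{pr:main}, it suffices to
    show that $\deg\mu=2j$.

    We use the notation of Lemma~\ref{lm:height} and its proof, with $r=j$.
    That lemma and Lemma~\ref{lm:jump} give $h=j=p+q$. So whenever $t$ is alternating in $h$
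    positions and $\pi(e\otimes t)\neq 0$, these positions include all $p$ single ones.
    Then $\pi(e\otimes t)$ does not change when the factors of $e$ are permuted.
    It follows that $M^\nu$ is a summand of $S^pE\otimes A^{\otimes(p+2q)}$. As $S^pE$ is
    irreducible under $\SP(E)$, we have $\nu=(\alpha_1,\ldots,\alpha_k,p,0,\ldots,0)$ with
    $\alpha$ a partition of $p+2q$. Thus $\nu+\rho$ is made dominant by permuting its
    first $k+1$ entries, and $\deg\mu=\deg\nu=2p+2q=2j$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Be} P.~Belmans,
\emph{Failure of Bott vanishing for (co)adjoint partial flag varieties},
arXiv:2506.09811.

\bibitem{BS} P.~Belmans and M.~Smirnov,
\emph{Hochschild cohomology of generalised Grassmannians},
Doc. Math. \textbf{28} (2023), no.~1; arXiv:1911.09414.

\bibitem{B} R.~Bott,
\emph{Homogeneous vector bundles},
Ann. of Math. (2) \textbf{66} (1957), 203--248.

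\bibitem{D} M.~Demazure,
\emph{Automorphismes et d\'eformations des vari\'et\'es de Borel},
Invent. Math. \textbf{39} (1977), 179--186.

\bibitem{F} A.~Fonarev,
\emph{Hochschild cohomology of isotropic Grassmannians},
arXiv:2506.09727.

\bibitem{FH} W.~Fulton and J.~Harris,
\emph{Representation theory: a first course},
Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{W} J.~Weyman,
\emph{Cohomology of vector bundles and syzygies},
Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
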